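\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{point}[prop]{}
\newtheorem{Def}[prop]{Definition}

\newcommand{\odim}{\operatorname{odim}}

\begin{document}

\title{Transfers and the order dimension of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that, for large $n$, every lattice with $n$ elements has order dimension
at most $n\,2^{-\sqrt{\log_2 n}/6}$. In particular, the least size $f(d)$ of a
lattice of order dimension $d$ satisfies $f(d)/d\to\infty$. This answers a question
left open by F\"uredi and Kahn in 1988. The proof is based on a description of
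the coordinates of an
embedding into a product of chains, a notion of size that is superadditive under
suitable partitions, and a bound on the obstructions to merging two coordinates
into one.
\end{abstract}

\section{Introduction}

Every finite poset is a subposet of $\mathbb N^d$ for some $d$. The least such $d$
is its order dimension, an invariant that goes back to Dushnik and
Miller~\cite{DM}. It is the number of parameters needed to describe the poset by
comparing coordinates. For general posets, the relation between dimension and size
is settled: a poset with $n\geq 4$ elements has order dimension at most
$n/2$~\cite{Hi}, and the singletons and their complements in a set of size $n/2$
attain this bound for even $n\geq 6$. Any lattice containing this example,
however, has at least $2^{n/2}$ elements.

Let $f(d)$ be the least size of a lattice of order dimension $d$. Three things are
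known about it:
\begin{itemize}
\item the bound for general posets gives $f(d)\geq 2d$ for $d\geq 2$;
\item the Boolean lattice, of size $2^d$, is not the smallest lattice of dimension
$d$ in general (see~\cite{GNRS});
\item lattices of projective planes give $f(d)=O(d^2\log^2 d)$, as shown by
F\"uredi and Kahn~\cite{FK2}.
\end{itemize}
F\"uredi and Kahn conjectured that $f(d)$ is of order $d^2$, and proved a statement
close to this for lattices of height $3$. They pointed out that, for arbitrary
lattices, it was not even known whether $f(d)/d$ tends to infinity. We are not
aware of any later superlinear lower bound. The closest result we know is due to
Bir\'o, Hamburger and P\'or~\cite{BHP}: posets that exclude a fixed one of the
examples above have sublinear dimension. It does not apply here, since lattices
can contain all these examples.

The aim of this article is to prove that $f(d)/d$ does tend to infinity. We show
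(see Theorem~\ref{main} and Corollary~\ref{superlinear}) that
\[
f(d)\geq d\,2^{\sqrt{\log_2 d}/6}\qquad\text{for all large } d.
\]
This does not settle the quadratic conjecture, which we leave open
(see~\ref{limits}).

\bigskip
Some maps in the proof can be written in terms of the \textbf{transfer}, in the form used by Chach\'olski, Jin and
Tombari~\cite{CJT}. To any function from a finite upper semilattice to a poset, it
associates an order preserving map in the opposite direction. In~\cite{CJT},
transfers are used to describe functors on a large poset in terms of a finite
semilattice. We use them as notation to describe a collection of non-relations in a lattice in
terms of the semilattice it generates. The local dimension of elements studied
in~\cite{CJT} cannot serve our purpose. In the lattice of a projective plane it is
at most $3$, while the order dimension is unbounded.

The article is divided into two parts. In Part~I we study \textbf{gaps}, which are
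pairs $(a,m)$ with $a\not\leq m$. A set of gaps without cycles is witnessed by a
single coordinate, given by the transfer of a function out of a chain
(Proposition~\ref{coordinates}). To every set $S$ of gaps we assign a number
$c(S)$, which counts certain values of the transfer to the semilattice generated
by $S$. This number is bounded by the size of the lattice and is superadditive
for the partitions we need (Proposition~\ref{additive}). We also show that, if all
gaps of one set point to all gaps of another, then only few arrows point back
(Proposition~\ref{return}).

In Part~II we use these facts to find large sets of gaps without cycles. If there
are few arrows between the gaps, such a set is obtained by sampling. Otherwise,
superadditivity produces two large subsets, the first pointing to the second, for
which the ratio $|S|/c(S)$ has hardly decreased (Proposition~\ref{split}).
Iterating gives a long sequence of such subsets, and each of them contributes to
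a common coordinate (Section~\ref{sec:chain}).

Several ingredients are classical. The description of dimension by cycles of
pairs is due to Trotter and Moore~\cite{TM}. The objects counted by $c(S)$ are
formal concepts in the sense of~\cite{GW}. The sampling step is of the kind used
in~\cite{FK1}. Recording an element by its meet and its join with a fixed element
is familiar from complementation arguments such as~\cite{Cr}. Doubling the number
of blocks at a controlled cost in size is the scheme of Erd\H{o}s and
Hajnal~\cite{EH}, and it is the source of the square root in our bound. None of
these results is needed as a black box: the proofs below are self-contained.

\bigskip
\noindent
\textbf{Part I, gaps.}

\section{Basic notions}

Throughout the article, $L$ is a finite lattice with $n\geq 2$ elements.

\begin{point}\label{dimension}
The set $\mathbb N^d$ is given the product order. A function $\phi$ between posets
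is a \textbf{subposet inclusion} if $x\leq y$ is equivalent to
$\phi(x)\leq\phi(y)$. The \textbf{order dimension} of a finite poset $P$, denoted
by $\odim(P)$, is the least $d\geq 1$ for which there is a subposet inclusion
$P\to\mathbb N^d$. It coincides with the least number of linear orders whose
intersection is the order of $P$ (see~\cite{Tr}).
\end{point}

\begin{point}\label{transfer}
An \textbf{upper semilattice} is a poset in which every non-empty finite subset
has a join. For a finite upper semilattice $I$, let $I_\ast$ be obtained by adding
a new least element $-\infty$. Let $u\colon I\to L$ be any function, not
necessarily order preserving. Following~\cite{CJT}, its \textbf{transfer} is
\[
u^!\colon L\to I_\ast,\qquad u^!(x):=\bigvee\{i\in I\ |\ u(i)\leq x\},
\]
where the empty join is $-\infty$. The transfer is order preserving, and
$i\leq u^!u(i)$ for all $i$ in $I$. Here are the examples we need:
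\begin{itemize}
\item If $I$ is a chain, then $u^!(x)$ is the last $i$ for which $u(i)\leq x$.
\item If $u$ is the inclusion of a subset closed under joins, then $u^!(x)$ is the
largest element of $I_\ast$ below $x$.
\item The transfer of the inclusion of $\{x\in L\ |\ x\leq w\}$ is
$x\mapsto x\wedge w$. The same construction in the opposite lattice gives
$x\mapsto x\vee w$.
\end{itemize}
\end{point}

\begin{Def}\label{gap}
A \textbf{gap} in $L$ is a pair $g=(a(g),m(g))$ of elements of $L$ such that
$a(g)\not\leq m(g)$. For gaps $g$ and $h$, we write $g\to h$ if $a(g)\leq m(h)$,
and call this relation an \textbf{arrow}. A set of gaps is \textbf{reversible} if
it contains no cycle $g_1\to\cdots\to g_k\to g_1$.
\end{Def}

There are fewer than $n^2$ gaps, and there is no arrow from a gap to itself.
Whether $g\to h$ holds depends only on $a(g)$ and $m(h)$.

\begin{prop}\label{coordinates}
If the set of all gaps in $L$ is a union of $d$ reversible sets, then
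$\odim(L)\leq d$.
\end{prop}

\begin{proof}
Let $Z$ be a non-empty reversible set. Enumerate it as $g_1,\ldots,g_k$ so that
$g_i\to g_j$ implies $i<j$. Let $\phi_Z$ be the transfer of the function
$\{1<\cdots<k\}\to L$ mapping $i$ to $a(g_i)$. We regard $\phi_Z$ as an order
preserving function to $\mathbb N$ by identifying $-\infty$ with $0$. If
$a(g_i)\leq m(g_j)$, then $i<j$. Hence
\[
\phi_Z(m(g_j))<j\leq\phi_Z(a(g_j))\qquad\text{for all } j.
\]
The functions $\phi_Z$ of the given reversible sets assemble into an order
preserving function $\phi\colon L\to\mathbb N^d$. If $x\not\leq y$, then the gap
$(x,y)$ belongs to one of these sets, and so $\phi(x)\not\leq\phi(y)$.
\end{proof}

\section{Rectangles}

In this section $S$ is a set of gaps in $L$.

\begin{point}\label{rectangle}
For a subset $X\subset S$, define
\[
X^+:=\{h\in S\ |\ g\to h\text{ for all } g\in X\},\qquad
X^-:=\{g\in S\ |\ g\to h\text{ for all } h\in X\}.
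\]
We write $g^+$ and $g^-$ if $X=\{g\}$. A \textbf{rectangle} in $S$ is a pair
$(X,Y)$ of non-empty subsets of $S$ such that $g\to h$ for all $g$ in $X$ and $h$
in $Y$. The two components of a rectangle are disjoint.

A rectangle is maximal with respect to inclusion of both components if and only if
$Y=X^+$ and $X=Y^-$. Thus a maximal rectangle is determined by either of its
components. If $X$ and $X^+$ are non-empty, then $((X^+)^-,X^+)$ is a maximal
rectangle. The number of maximal rectangles in $S$ is denoted by $c(S)$.

These notions depend only on the relation $\to$ on $S$. Reversing all the arrows
exchanges the components of the rectangles, and changes neither $c(S)$ nor the
reversible subsets. We refer to this symmetry as \textbf{duality}.
\end{point}

\begin{prop}\label{count}
$c(S)\leq n$.
\end{prop}

\begin{proof}
Let $\tau_S$ be the transfer of the inclusion into $L$ of the upper semilattice
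generated by $\{a(g)\ |\ g\in S\}$. For a maximal rectangle $(X,Y)$, set
$x:=\tau_S(\bigwedge_{h\in Y}m(h))$. A gap $g$ in $S$ belongs to $X=Y^-$ if and
only if $a(g)\leq\bigwedge_{h\in Y}m(h)$, and this is equivalent to $a(g)\leq x$
(see~\ref{transfer}). Since $X$ is non-empty, $x$ is an element of $L$. It
determines $X$, and hence the rectangle.
\end{proof}

\begin{point}\label{class}
Two gaps $g$ and $h$ in $S$ belong to the same \textbf{out-class} of $S$ if
$g^+=h^+$, and to the same \textbf{in-class} if $g^-=h^-$. Gaps with the same
first coordinate belong to the same out-class. Every set of the form $g^+$ is a
union of in-classes.
\end{point}

\begin{lemma}\label{classes}
The set $S$ has at most $c(S)+1$ out-classes, and there are no arrows within an
out-class. The same holds for in-classes.
\end{lemma}

\begin{proof}
Every non-empty set of the form $g^+$ is the second component of a maximal
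rectangle. This gives the bound. If $g^+=h^+$ and $g\to h$, then $h\to h$, which
is impossible. The statement about in-classes follows by duality.
\end{proof}

The number $c(S)$ is not superadditive for arbitrary partitions of $S$. It is
superadditive for partitions that can be recognised from the rectangles:

\begin{prop}\label{additive}
\begin{enumerate}
\item If $(X,Y)$ is a maximal rectangle in $S$, then
\[
c(X)+c(S\setminus X)\leq c(S)\qquad\text{and}\qquad
c(Y)+c(S\setminus Y)\leq c(S).
\]
\item Let $h_1,\ldots,h_k$ be in $S$, and set
$P_s:=h_s^-\setminus(h_1^-\cup\cdots\cup h_{s-1}^-)$. Then
$\sum_{s=1}^k c(P_s)$ is at most the number of maximal rectangles in $S$ whose
second component meets $\{h_1,\ldots,h_k\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P\subset S$. For a maximal rectangle $(U,V)$ in $P$, define
\[
\iota_P(U,V):=((U^+)^-,U^+),
\]
where both operations are performed in $S$. This is a maximal rectangle in $S$.
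The maximality of $(U,V)$ gives $U^+\cap P=V$, and hence $\iota_P$ is injective.
\smallskip

\noindent
(1):\quad If $U\subset X$, then $Y\subset U^+$. If $U$ is a non-empty subset of
$S\setminus X$, then $Y\not\subset U^+$, since $X=Y^-$. The images of $\iota_X$
and $\iota_{S\setminus X}$ are therefore disjoint, which gives the first
inequality. The second is dual.
\smallskip

\noindent
(2):\quad If $U$ is a non-empty subset of $P_s$, then $h_s$ belongs to $U^+$, and
$h_r$ does not for $r<s$. Thus the images of the functions $\iota_{P_s}$ are
pairwise disjoint, and they consist of rectangles of the stated form.
\end{proof}

The last result of this part is the reason why reversible subsets of the two
components of a rectangle can be merged. It uses meets and joins with
a fixed element.

\begin{prop}\label{return}
Assume that every reversible subset of $S$ has at most $\alpha$ elements. Let
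$(X,Y)$ be a rectangle in $S$. Then there are at most $n\alpha^2$ pairs $(g,h)$ in
$X\times Y$ for which $h\to g$.
\end{prop}

\begin{proof}
Set $w:=\bigvee_{g\in X}a(g)$. Then $w\leq m(h)$ for all $h$ in $Y$. For $g$ in
$X$ and $h$ in $Y$, define
\[
u(g):=m(g)\wedge w,\qquad v(h):=a(h)\vee w.
\]
There are no arrows within a fibre of $u$. Indeed, if $u(g)=u(g')$ and $g\to g'$,
then $a(g)\leq m(g')\wedge w=u(g)\leq m(g)$, which is impossible. Similarly, if
$v(h)=v(h')$ and $h\to h'$, then $a(h')\leq v(h')=a(h)\vee w\leq m(h')$, which is
also impossible. Thus the fibres of $u$ and $v$ have at most $\alpha$ elements.

Assume $h\to g$, and set $x:=u(g)\vee a(h)$. Since $u(g)\leq x\leq m(g)$ and
$u(g)\leq w$, we have
\[
x\wedge w=u(g),\qquad x\vee w=v(h).
\]
Hence $(u(g),v(h))$ takes at most $n$ values on the pairs with $h\to g$. Each
value is taken by at most $\alpha^2$ pairs.
\end{proof}

\bigskip
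\noindent
\textbf{Part II, dimension.}
Gaps with the same first coordinate form a reversible set. Every set $S_0$ of gaps
therefore has a reversible subset with at least $|S_0|/n$ elements. In this part
we improve this bound by a factor that tends to infinity with $n$.

\section{Splitting sets of gaps}\label{sec:split}

The aim of this section and the next is to prove:

\begin{thm}\label{reversible}
Let $D\geq 20$ be an integer, and assume $n\geq 2^{25D^2}$. Then every set $S_0$
of gaps in $L$ has a reversible subset with at least $2^D|S_0|/n$ elements.
\end{thm}

\begin{point}\label{setup}
We argue by contradiction. Until the end of Section~\ref{sec:chain}, we fix a
counterexample $S_0$, and let $\alpha$ be the largest size of a reversible subset
of $S_0$. Set $t:=2^D$ and $\rho_0:=|S_0|/n$, so that
\begin{equation}\label{contra}
\alpha<t\rho_0.
\end{equation}
We use the following parameters:
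\[
J:=D+3,\qquad \gamma:=\frac1{5D},\qquad \delta:=\frac{1}{2^{14}t},\qquad
p:=\frac1{2^{20}t},\qquad \eta:=2^{-8D^2}.
\]
The assumption $D\geq 20$ gives $p\geq 2^{-2D}$, and consequently
\begin{equation}\label{gamma}
p^\gamma\geq 2^{-2/5}>\tfrac34,\qquad
(1+\gamma)^J\leq\exp\left(\tfrac{D+3}{5D}\right)<2.
\end{equation}
The assumption on $n$ gives $n\eta^3\geq 2^{D^2}\geq 2^{14}t^5$. We therefore have
\begin{equation}\label{large}
n\eta^3\geq 2^{14}t^5,\qquad n\eta\geq 2^8t^2,\qquad p\eta|S_0|>\alpha,
\end{equation}
where the last inequality uses~\eqref{contra}.
\end{point}

\begin{point}\label{block}
A subset $P\subset S_0$ is called a \textbf{block} if $|P|>\alpha$. A block is not
reversible, so it contains an arrow and $c(P)\geq 1$. Define
\[
\rho(P):=\frac{|P|}{c(P)},\qquad
\Phi(P):=\rho(P)|P|^\gamma=\frac{|P|^{1+\gamma}}{c(P)}.
\]
By Lemma~\ref{classes}, a block $P$ has at most $2c(P)$ out-classes and at most
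$2c(P)$ in-classes, each with at most $\alpha$ elements. In particular,
\begin{equation}\label{rho}
\rho(P)\leq 2\alpha.
\end{equation}
A block $P$ is \textbf{of level} $j$, where $0\leq j\leq J$, if
\[
\rho(P)\geq\frac{\rho_0}{(1+\gamma)^j}\qquad\text{and}\qquad
\Phi(P)\geq\rho_0|S_0|^\gamma\left(\frac{p^\gamma}{1+\gamma}\right)^j.
\]
For example, $S_0$ is a block by~\eqref{large}, and it is of level $0$ by
Proposition~\ref{count}.
\end{point}

\begin{lemma}\label{size}
If $P$ is a block of level $j\leq J$, then $\rho(P)\geq\rho_0/2$ and
$|P|\geq\eta|S_0|$.
\end{lemma}

\begin{proof}
The first inequality follows from~\eqref{gamma}. By~\eqref{rho}
and~\eqref{contra}, we have $\rho(P)<2t\rho_0$. Hence
\[
|P|^\gamma=\frac{\Phi(P)}{\rho(P)}\geq
\frac{|S_0|^\gamma}{2t}\left(\frac{p^\gamma}{1+\gamma}\right)^j.
\]
Since $(1+\gamma)^{1/\gamma}\leq 4$, this gives
\[
\frac{|P|}{|S_0|}\geq(2t)^{-5D}\left(\frac p4\right)^J
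\geq 2^{-5D(D+1)-(2D+2)(D+3)}=2^{-7D^2-13D-6}\geq\eta.\qedhere
\]
\end{proof}

\begin{point}\label{tight}
A block $S$ is called \textbf{tight} if, for every block $P\subset S$,
\[
c(P)\geq c(S)\left(\frac{|P|}{|S|}\right)^{1+\gamma}.
\]
Every block $Q$ of level $j$ contains a tight block of level $j$. To see this,
choose a block $S\subset Q$ for which $\Phi(S)$ is as large as possible. Then $S$
is tight, and $\Phi(S)\geq\Phi(Q)$. Since $|S|\leq|Q|$, we also have
$\rho(S)\geq\rho(Q)$.
\end{point}

We first show that a block has many arrows. In the next two lemmas, the operations
of~\ref{rectangle} are performed in $S$.

\begin{lemma}\label{dense}
Let $S$ be a block of level $j\leq J$. Then fewer than $|S|/16$ gaps $g$ in $S$
satisfy $|g^+|<\delta|S|$. The same holds for $g^-$.
\end{lemma}

\begin{proof}
By duality, it is enough to consider $g^+$. Let $R$ be the set of the gaps in
question, and assume $|R|\geq|S|/16$. Write $c:=c(S)$. Call an in-class of $S$
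\emph{heavy} if it has at least $|S|/(64c)$ elements. The other in-classes contain
at most $|S|/32$ gaps altogether. Thus at least $|S|/32$ gaps of $R$ belong to
heavy in-classes. Furthermore, for $g$ in $R$, the set $g^+$ contains at most
$64\delta c$ heavy in-classes.

Select each heavy in-class independently with probability
\[
q:=\frac1{128\delta c}=\frac{2^7t}{c}.
\]
This number is at most $1$, since~\eqref{rho}, Lemma~\ref{size} and~\eqref{large}
give $c\geq|S|/(2\alpha)\geq n\eta/(2t)\geq 2^7t$. Let $Z$ consist of those $g$ in
$R$ whose in-class is selected and for which $g^+$ contains no selected in-class.
As $g^+$ is a union of in-classes, there are no arrows within $Z$. Hence
$|Z|\leq\alpha$.

The in-class of $g$ is not contained in $g^+$. Therefore a gap of $R$ in a heavy
in-class belongs to $Z$ with probability at least $q(1-64\delta cq)=q/2$. The
expected size of $Z$ is then at least
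\[
\frac{|S|}{32}\cdot\frac q2=2t\rho(S)\geq t\rho_0,
\]
which contradicts~\eqref{contra}.
\end{proof}

In a tight block, having many arrows forces most of the maximal rectangles to be
large on each side.

\begin{lemma}\label{wide}
Let $S$ be a tight block of level $j\leq J$. Then there is a maximal rectangle
$(X,Y)$ in $S$ such that $|X|\geq p|S|$ and $|Y|\geq p|S|$.
\end{lemma}

\begin{proof}
Let $\nu$ be the proportion of the maximal rectangles $(X,Y)$ in $S$ for which
$|Y|\geq p|S|$. We prove $\nu>1/2$. By duality, the same then holds for the
condition $|X|\geq p|S|$, and the lemma follows.

Set $k:=2^{16}t$, so that $k\delta=4$ and $kp=1/16$. Choose $h_1,\ldots,h_k$ in
$S$ uniformly and independently. Let $P_1,\ldots,P_k$ be as in
Proposition~\ref{additive}.(2), and set $x_s:=|P_s|/|S|$. A gap $g$ with
$|g^+|\geq\delta|S|$ belongs to none of the sets $P_s$ with probability at most
$(1-\delta)^k\leq\exp(-4)<1/16$. Lemma~\ref{dense} therefore gives
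\[
\mathbb E\sum_{s=1}^k x_s\geq\left(\frac{15}{16}\right)^2\geq\frac{14}{16}.
\]
The terms with $x_s<p$ contribute at most $kp=1/16$ to the sum. If $x_s\geq p$,
then $P_s$ is a block, by Lemma~\ref{size} and~\eqref{large}. In this case
tightness and~\eqref{gamma} give
\[
c(P_s)\geq c(S)\,x_s^{1+\gamma}\geq c(S)\,p^\gamma x_s\geq\tfrac34\,c(S)\,x_s.
\]
By Proposition~\ref{additive}.(2), the expected proportion of the maximal
rectangles whose second component meets $\{h_1,\ldots,h_k\}$ is at least
$\frac34\cdot\frac{13}{16}=\frac{39}{64}$. On the other hand, a set with fewer
than $p|S|$ elements meets $\{h_1,\ldots,h_k\}$ with probability at most
$kp=1/16$. The same expected proportion is therefore at most $\nu+1/16$, and
$\nu\geq 35/64$.
\end{proof}

\begin{prop}\label{split}
Every block of level $j<J$ contains a rectangle whose two components are blocks of
level $j+1$.
\end{prop}

\begin{proof}
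Choose a tight block $S$ of level $j$ inside the given block (see~\ref{tight}),
and a maximal rectangle $(X,Y)$ in $S$ as in Lemma~\ref{wide}. Both $X$ and $Y$
are blocks, by Lemma~\ref{size} and~\eqref{large}. So is $S\setminus X$, since it
contains $Y$. Set $x:=|X|/|S|$. Proposition~\ref{additive}.(1) and the tightness
of $S$ give
\[
c(X)\leq c(S)-c(S\setminus X)\leq c(S)\left(1-(1-x)^{1+\gamma}\right)
\leq(1+\gamma)\,x\,c(S).
\]
Thus $\rho(X)\geq\rho(S)/(1+\gamma)$. Since $x\geq p$, it follows that
$\Phi(X)\geq\Phi(S)p^\gamma/(1+\gamma)$, and so $X$ is of level $j+1$. The
argument for $Y$ is the same.
\end{proof}

\section{Merging blocks}\label{sec:chain}

\begin{point}\label{chain}
Set $K:=2^J=8t$. Starting with $S_0$, apply Proposition~\ref{split} in $J$ rounds.
In each round, replace every block by the two components of its rectangle, with
the first component listed first. The result is a sequence $S_1,\ldots,S_K$ of
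pairwise disjoint blocks of level $J$ such that $(S_r,S_s)$ is a rectangle
whenever $r<s$.

Each of these blocks has an out-class of size at least $\rho_0/4$. The union of
such out-classes may fail to be reversible, because there can be arrows from later
blocks to earlier ones. It remains to show that these arrows can be avoided at the
cost of a factor of $2$.
\end{point}

\begin{proof}[Proof of Theorem~\ref{reversible}]
Let $S_1,\ldots,S_K$ be as in~\ref{chain}. By Lemma~\ref{size}, we have
$|S_s|\geq\eta|S_0|$ and $\rho(S_s)\geq\rho_0/2$ for all $s$. Set
\[
T:=\frac{8t}{\eta},\qquad\beta:=\frac1{4KT}=\frac{\eta}{32Kt}.
\]
We begin by discarding two kinds of gaps.

Call a gap in $S_s$ \emph{rare} if fewer than $|S_s|/(8n)$ gaps in $S_s$ have the
same first coordinate. There are at most $|S_s|/8$ rare gaps in $S_s$. An
out-class of $S_s$ has at most $\alpha$ elements, and together with any gap it
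contains all the gaps of $S_s$ with the same first coordinate. The non-rare gaps
in an out-class therefore have at most $8n\alpha/|S_s|\leq T$ different first
coordinates.

Call a gap in $S_s$ \emph{bad} if, for some $r<s$, it has arrows to more than
$\beta|S_r|$ gaps in $S_r$. By Proposition~\ref{return} and~\eqref{contra}, for
each $r<s$ there are at most $n\alpha^2\leq t^2|S_0|^2/n$ arrows from $S_s$ to
$S_r$. The number of bad gaps in $S_s$ is therefore at most
\[
K\cdot\frac{t^2|S_0|^2}{n\beta\eta|S_0|}=\frac{2^{11}t^5|S_0|}{n\eta^2}
\leq\frac{\eta|S_0|}{8}\leq\frac{|S_s|}{8},
\]
where the first inequality is given by~\eqref{large}.

We now choose subsets $Z_s\subset S_s$, for $s=K,K-1,\ldots,1$ in this order, such
that:
\begin{itemize}
\item[(a)] $Z_s$ is contained in one out-class of $S_s$, and none of its elements
is rare or bad;
\item[(b)] there is no arrow from $Z_{s+1}\cup\cdots\cup Z_K$ to $Z_s$;
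\item[(c)] $|Z_s|\geq\rho_0/8$.
\end{itemize}
Assume $Z_{s+1},\ldots,Z_K$ have been chosen. By (a), their elements have at most
$KT$ different first coordinates, and none of these elements is bad. The arrows
out of a gap depend only on its first coordinate. Hence at most
$KT\beta|S_s|=|S_s|/4$ gaps in $S_s$ receive an arrow from
$Z_{s+1}\cup\cdots\cup Z_K$. Remove these gaps, the rare gaps, and the bad gaps
from $S_s$. At least $|S_s|/2$ gaps remain. Since $S_s$ has at most $2c(S_s)$
out-classes, one of them contains at least
\[
\frac{|S_s|}{4c(S_s)}=\frac{\rho(S_s)}{4}\geq\frac{\rho_0}{8}
\]
of the remaining gaps. Let $Z_s$ be the set of the remaining gaps in this
out-class.

By (a) and Lemma~\ref{classes}, there are no arrows within any $Z_s$. By (b),
every arrow within $Z:=Z_1\cup\cdots\cup Z_K$ goes from some $Z_r$ to some $Z_s$
with $r<s$. Thus $Z$ is reversible. By (c), it has at least $K\rho_0/8=t\rho_0$
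elements, which contradicts~\eqref{contra}.
\end{proof}

\section{Dimension and size}

We are now ready to prove the main result of this article.

\begin{thm}\label{main}
Let $L$ be a lattice with $n\geq 2^{10000}$ elements. Then
\[
\odim(L)\leq 4n\ln n\cdot 2^{-\sqrt{\log_2 n}/5}+1.
\]
In particular, for all sufficiently large $n$, every lattice with $n$ elements has
order dimension at most $n\,2^{-\sqrt{\log_2 n}/6}$.
\end{thm}

\begin{proof}
Set $D:=\lfloor\sqrt{\log_2 n}/5\rfloor$ and $t:=2^D$. Then $D\geq 20$ and
$n\geq 2^{25D^2}$. Starting with the set of all gaps in $L$, repeatedly remove a
reversible subset given by Theorem~\ref{reversible}. After $r$ steps, fewer than
$n^2(1-t/n)^r\leq n^2\exp(-rt/n)$ gaps remain. Thus no gap remains after
$r=\lceil 2n\ln n/t\rceil$ steps, and $\odim(L)\leq r$ by
Proposition~\ref{coordinates}. The first statement follows, since
$t\geq\frac12\,2^{\sqrt{\log_2 n}/5}$. The second is a consequence of the first,
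as $\ln n=o\big(2^{\sqrt{\log_2 n}/30}\big)$.
\end{proof}

\begin{cor}\label{superlinear}
Let $f(d)$ be the least size of a lattice of order dimension $d$. Then
$f(d)\geq d\,2^{\sqrt{\log_2 d}/6}$ for all sufficiently large $d$. In particular,
$f(d)/d\to\infty$.
\end{cor}

\begin{proof}
Let $n:=f(d)$. Then $n\geq d$: this holds for every finite poset $P$, as one sees
by applying the argument of Proposition~\ref{coordinates} to the functions
$x\mapsto 1$ if $a\leq x$ and $x\mapsto 0$ otherwise, for $a$ in $P$. For large
$d$, Theorem~\ref{main} therefore gives
$n\geq d\,2^{\sqrt{\log_2 n}/6}\geq d\,2^{\sqrt{\log_2 d}/6}$.
\end{proof}

Order dimension does not increase under passing to subposets. Thus the bound of
Theorem~\ref{main} holds for every subposet of a lattice with $n$ elements. For
example, if $I$ is a finite upper semilattice, then $I_\ast$ is a lattice, and we
obtain:

\begin{cor}
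An upper semilattice with $n$ elements admits a subposet inclusion into
$\mathbb N^d$ with $d=o(n)$, uniformly over all such upper semilattices.
\end{cor}

\begin{point}\label{limits}
We finish by describing what the argument does not give. The conjecture of F\"uredi
and Kahn predicts $\odim(L)=O(\sqrt n)$, and Theorem~\ref{main} does not even give
$\odim(L)\leq n^{1-\varepsilon}$ for a fixed $\varepsilon>0$. The loss occurs in
Section~\ref{sec:split}. To gain a factor $t$, we allow the density of arrows to
be as small as a constant times $1/t$. Each splitting may then shrink the blocks
by a factor of order $t$, while it only doubles their number. Since about
$\log_2 t$ rounds are needed, and the blocks have to remain larger than $\alpha$,
this method requires $(\log t)^2=O(\log n)$.
\end{point}

\end{document}
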